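# Bottom–Tau Unification and the Distance to Compositeness in Supersymmetric Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** At small and moderate $\tan\beta$, bottom–tau unification in the Minimal Supersymmetric Standard Model (MSSM) gives nearly the same top and Higgs masses as supersymmetric top condensation. I show that this agreement follows from a general inequality. Let $\xi$ be the low energy ratio $h_b/h_\tau$ divided by the value that gauge interactions alone would give. Let $\epsilon$ be the fraction by which the squared Yukawa couplings fall short of those of a model with compositeness scale $M_{GUT}$. At one loop $\epsilon\le\xi$, for any superpotential and any flavour mixing, provided the bottom quark and the tau couple to the same unmixed Higgs doublet. For theories without mixing I determine the optimal power of $\xi$. In the MSSM I obtain a bound valid at every $\tan\beta$, which for representative inputs places the couplings within about 7% of a composite model. I also extend the bounds to two loop evolution of the unified theory.

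## 1. Compositeness and Yukawa Coupling Unification

A Higgs doublet which is a bound state of third generation quarks has no kinetic term at the scale where it forms.$^{1}$ In the supersymmetric top condensate model$^{2}$ this condition drives the top Yukawa coupling to its infrared quasi fixed point.$^{3}$ Bottom–tau unification also calls for a large top Yukawa coupling.$^{4}$ Wagner$^{5}$ observed that the two schemes therefore give almost the same top and Higgs masses when the compositeness scale is $M_{GUT}$.

Later work made this quantitative in the MSSM. Bardeen, Carena, Pokorski and Wagner$^{6}$ found, by two loop numerical evolution, that the top mass lies within ten percent of its fixed point value for $\tan\beta\le30$. They also found that this constraint is lost at larger $\tan\beta$. There the numerical solutions approach the bottom and tau fixed points instead,$^{7}$ and the fixed lines of the coupled system have been mapped.$^{8}$

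On the analytic side, the one loop equations have a closed solution when the top coupling acts alone.$^{9}$ For several couplings, Auberson and Moultaka$^{10}$ gave implicit solutions and conditions for the absence of Landau poles. Further Yukawa couplings have been studied model by model.$^{11}$ To my knowledge, no inequality has been derived that ties the $b$–$\tau$ ratio to the distance from compositeness once a second coupling is large.

The purpose of this paper is to derive such inequalities. The main results are Eq. (12) for a general theory, the optimal exponent of Eqs. (14)–(16), and Eq. (19) for the MSSM. Section 4.3 treats two loop effects.

### *1.1 Wave Function Formulation*

Consider a renormalizable $N=1$ theory with $n$ chiral components and low energy superpotential $W=\frac16h_{ijk}\Phi_i\Phi_j\Phi_k$. I use the variable $s=\ln(\mu^2/M_{SUSY}^2)$, which runs from $0$ to $\ell=\ln(M_{GUT}^2/M_{SUSY}^2)$. The fields are divided into *blocks*, between which mixing is forbidden by gauge or global symmetries. Any mixing is allowed inside a block.

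The anomalous dimension is $\gamma-g_i(s)$, where $\gamma$ is the Yukawa part. At one loop $g_i=2\sum_A C_A(i)a_A$, with $a_A=\alpha_A/4\pi$. Until Section 4 the $g_i$ may be any bounded functions, common to the fields of a block. Define

$$y_{ijk}(s)=\frac{h_{ijk}}{4\pi}\exp\Big[-\frac12\int_0^s(g_i+g_j+g_k)\Big].\tag{1}$$

By the nonrenormalization theorem, the rest of the running is contained in a positive, block diagonal wave function matrix $Z(s)$, with $Z(0)=1$. If $\{e_j\}$ is orthonormal with respect to $Z$, the running couplings are $4\pi\,y(e_i,e_j,e_k)$. The one loop equations$^{12}$ state that, for every vector $v$,

$$v^\dagger Z'v=-\frac12\sum_{j,k}|y(v,e_j,e_k)|^2 .\tag{2}$$

In particular $Z\le1$, and a Landau pole is a point where $Z$ becomes singular. From now on $y_{ijk}$ denotes components in such an orthonormal basis.

I assume that the doublet $H_1$ forms a block by itself. Let $h_b$ and $h_\tau$ be the largest singular values of its coupling matrices to $QB^C$ and to $LE^C$. Let $G_b$ and $G_\tau$ be the sums of the $g_i$ over the legs of these couplings. With $r(s)=h_b/h_\tau$ and $r=r(0)$, define

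$$r_0=\exp\Big[\frac12\int_0^\ell(G_b-G_\tau)\Big],\qquad \xi=\frac{r}{r_0\,r(\ell)},\qquad D=-2\ln\xi .\tag{3}$$

Unification means $r(\ell)=1$. Then $\xi=r/r_0$ is fixed by the fermion masses and the gauge couplings. Threshold corrections at either end change only the values of $r$, $r(\ell)$ and $r_0$.

### *1.2 The Distance to Compositeness*

Start from a unified theory, regular on $[0,\ell]$. Multiply the squares of its low energy Yukawa couplings by $\kappa>1$, keeping the $g_i$ fixed, and call the new wave function $\tilde Z$. Let $\kappa_*$ be the first value of $\kappa$ at which $\tilde Z$ fails to stay positive on $[0,\ell]$, and define

$$\epsilon=1-1/\kappa_* .\tag{4}$$

One may also rescale only the couplings among chosen triples of blocks. I write $\kappa_{ijk}=\kappa$ for the rescaled couplings and $\kappa_{ijk}=1$ for the others. Unless I say otherwise, all couplings are rescaled.

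At $\kappa=\kappa_*$ the pole lies exactly at $M_{GUT}$. To see this, let $N=\frac16\sum|y_{ijk}|^2$, evaluated in the rescaled theory. Since ${\rm Tr}\,\gamma=3N$,

$$N'\ge{\rm Tr}\,\gamma^2-CN\ge 9N^2/n-CN,$$

where $C$ bounds the gauge terms. For $\kappa<\kappa_*$ this gives $N(s)\le C'/(\ell-s)$, with $C'$ independent of $\kappa$. Because $(\ln\det\tilde Z)'=-3N$, the limiting solution is regular for $s<\ell$. Positivity on $[0,\ell]$ is an open condition in $\kappa$, so this solution is singular at $s=\ell$.

The theory at $\kappa_*$ therefore obeys a compositeness condition at $M_{GUT}$, in the renormalization group sense of Refs. 1, 2 and 5. In the MSSM each Yukawa coupling renormalizes a Higgs doublet, so that $\tilde Z_{H_1}$ or $\tilde Z_{H_2}$ vanishes there. The rescaled couplings of the unified theory are $\sqrt{1-\epsilon}$ times those of this composite model.

## 2. Comparison of the Unified and Composite Theories

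### *2.1 Ordering of the Wave Functions*

Fix $1<\kappa<\kappa_*$. At each $s$ choose, block by block, a $Z$-orthonormal basis $e_i$ in which $\tilde Z={\rm diag}(e^{-\delta_i})$. The vectors $e^{\delta_j/2}e_j$ are then orthonormal for $\tilde Z$.

First order perturbation theory gives $\delta_i'=e_i^\dagger Z'e_i-e^{\delta_i}e_i^\dagger\tilde Z'e_i$. Using Eq. (2) for both theories, for any continuously differentiable $\varphi$ and any block,

$$\frac{d}{ds}\sum_i\varphi(\delta_i)=\sum_i\varphi'(\delta_i)\,V_i,\qquad V_i=\frac12\sum_{j,k}|y_{ijk}|^2\left(\kappa_{ijk}\,e^{\delta_i+\delta_j+\delta_k}-1\right).\tag{5}$$

The left hand side is the derivative of the trace of a function of $Z^{-1}\tilde Z$. Level crossings and rotations of the basis therefore play no role, which is why flavour mixing causes no difficulty below.

Now take $\varphi(\delta)=\min(\delta,0)^2$, and let $F_0=\sum_i\varphi(\delta_i)$, summed over all fields. From $\kappa_{ijk}\ge1$ and $e^x-1\ge x$ one has $V_i\ge-{\rm const}\cdot\sqrt{F_0}$. Hence $F_0'\le{\rm const}\cdot F_0$. Since $F_0(0)=0$, it vanishes identically, and

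$$\delta_i(s)\ge0\quad\text{for all } i \text{ and } s.\tag{6}$$

### *2.2 A Weighted Inequality*

Assign a weight $\nu_a\ge0$ to each block $a$, and let $d_a$ be its number of components. A coupling then has total weight $\sigma_{ijk}=\nu_i+\nu_j+\nu_k$. Choose a set $S$ of triples of blocks whose couplings are rescaled and have positive weight. Let $\hat\sigma$ be the ratio of the largest to the smallest weight in $S$. Define, along the unified solution,

$$K=\frac{1}{\sum_a d_a\nu_a^2}\int_0^\ell ds\;\frac16\sum_{(ijk)\in S}\sigma_{ijk}^2\,|y_{ijk}|^2 .\tag{7}$$

This does not depend on the normalization of the weights, so I take $1\le\sigma_{ijk}\le\hat\sigma$ on $S$. For the fields with $\nu_i>0$, set

$$u_i=\frac{\ln\kappa}{\hat\sigma}+\frac{\delta_i}{\nu_i},\qquad F=\sum_i\nu_i^2\ln\left(1-e^{-u_i}\right).\tag{8}$$

By Eq. (6) the $u_i$ are positive, so $F$ is finite and negative. Weighted sums of logarithms are a familiar tool for bounding the growth of linear positive systems.$^{13}$ The function $F$ is a nonlinear version, adapted to the Landau pole.

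Equation (5) and the symmetry of $y_{ijk}$ give

$$F'=\frac16\sum_{i,j,k}|y_{ijk}|^2\left(\kappa_{ijk}e^{\delta_i+\delta_j+\delta_k}-1\right)\sum_{l=i,j,k}\frac{\nu_l}{e^{u_l}-1},\tag{9}$$

where legs with $\nu_l=0$ are omitted from the last sum. Every term is nonnegative, by Eq. (6). For a term in $S$, write $\sigma=\sigma_{ijk}$ and $\bar u=\sum_l\nu_lu_l/\sigma$. Then:

- Since $\sigma\le\hat\sigma$, one has $\ln\kappa+\delta_i+\delta_j+\delta_k\ge\sigma\bar u$.
- Since $\sigma\ge1$, one has $e^{\sigma\bar u}-1\ge\sigma(e^{\bar u}-1)$.
- Since $1/(e^u-1)$ is convex, the last sum in Eq. (9) is at least $\sigma/(e^{\bar u}-1)$.

The term is therefore at least $\frac16\sigma^2|y_{ijk}|^2$. Integrating, and using $F(\ell)<0$, gives $-F(0)>K\sum_ad_a\nu_a^2$. This is the statement $1-\kappa^{-1/\hat\sigma}<e^{-K}$. Letting $\kappa\to\kappa_*$, I obtain

$$\boxed{\;\epsilon\;\le\;1-\left(1-e^{-K}\right)^{\hat\sigma}\;\le\;\hat\sigma\,e^{-K}\;}\tag{10}$$

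for every choice of weights. Couplings outside $S$ are arbitrary, and can only bring the composite model closer.

## 3. Unification of Couplings in a General Supersymmetric Theory

### *3.1 A Model Independent Bound*

By Eq. (6), passing from the basis $e_j$ to $e^{\delta_j/2}e_j$ can only increase the sum in Eq. (2). Hence $-\tilde Z'\ge-\kappa Z'$ as Hermitian matrices, and

$$1-\tilde Z(\ell)\ge\kappa\,[1-Z(\ell)].$$

Let $z$ be the smallest eigenvalue of $Z(\ell)$. Positivity of $\tilde Z(\ell)$ requires $\kappa(1-z)<1$, so that

$$\epsilon\le z.\tag{11}$$

This is an interacting counterpart of Weinberg's relation $g^2=(1-Z)g^2_{max}$ for a weakly bound state.$^{14}$

The $b$–$\tau$ ratio controls $z$. All eigenvalues of $Z(\ell)$ lie between $z$ and $1$, and therefore

$$h_b^2(\ell)\le\frac{h_b^2(0)\,e^{-\int G_b}}{z^2\,Z_{H_1}(\ell)},\qquad h_\tau^2(\ell)\ge\frac{h_\tau^2(0)\,e^{-\int G_\tau}}{Z_{H_1}(\ell)} .$$

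The Higgs factor cancels in the ratio, leaving $z\le\xi$. Thus

$$\boxed{\;\epsilon\le\xi\;}\tag{12}$$

for any matter content, superpotential and flavour structure allowed in Section 1.1.

The MSSM inputs of Section 4 give $\xi\simeq0.71$. Adding complete $SU(5)$ multiplets only increases $r_0$, since a common decrease of the $1/a_A$ raises $G_b-G_\tau=\frac{16}{3}a_3-\frac43a_1$ as long as $a_1\le a_3$. In all these theories, unification with the same $r$ implies that multiplying the Yukawa couplings by $1.9$ produces a Landau pole below $M_{GUT}$. No number of additional interactions avoids this conclusion.

### *3.2 The Optimal Exponent*

Much more can be said when each block is a single multiplet and each triple of blocks carries at most one coupling $h_\alpha$. Put $Y_\alpha=h_\alpha^2/16\pi^2$ and $I_\alpha=\int_0^\ell Y_\alpha$. Let $n_{a\alpha}$ be the number of legs of type $a$ in the coupling $\alpha$. Define $N_\alpha$ so that this coupling contributes $N_\alpha Y_\alpha$ to $\frac16\sum|y_{ijk}|^2$. Then

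$$\gamma_a=\sum_\alpha\gamma_{a\alpha}Y_\alpha,\qquad \gamma_{a\alpha}=\frac{n_{a\alpha}N_\alpha}{d_a},\qquad (\ln Y_\alpha)'=\sum_\beta A_{\alpha\beta}Y_\beta-G_\alpha,\tag{13}$$

with $A_{\alpha\beta}=\sum_an_{a\alpha}\gamma_{a\beta}$. Equation (3) becomes

$$D=\sum_\alpha c_\alpha I_\alpha,\qquad c_\alpha=\gamma_{Q\alpha}+\gamma_{B^C\alpha}-\gamma_{L\alpha}-\gamma_{E^C\alpha}.$$

Let $S$ be the set of couplings with $c_\alpha>0$, and put $t_\alpha=\sqrt{c_\alpha/N_\alpha}$. Define $p$ by

$$\frac1p=\min\Big\{\sum_ad_a\nu_a^2\;:\;\sigma_\alpha\equiv\sum_an_{a\alpha}\nu_a\ge t_\alpha\ \text{ for all }\alpha\in S\Big\}.\tag{14}$$

This is a convex quadratic problem. Its minimum has the form $\nu_a=\sum_{\alpha\in S}\gamma_{a\alpha}m_\alpha$, with Lagrange multipliers $m_\alpha\ge0$, and $\sigma_\alpha=t_\alpha$ whenever $m_\alpha>0$. In particular

$$\nu_a\ge0,\qquad \sigma=Am,\qquad 1/p=\sum_\alpha N_\alpha m_\alpha t_\alpha .$$

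For these weights $K\ge p\sum_{\alpha\in S}c_\alpha I_\alpha\ge pD$, and Eq. (10) gives

$$\epsilon\le\hat\sigma\,\xi^{2p}.\tag{15}$$

No larger exponent can hold uniformly in the gauge terms. To show this, keep only the couplings with $m_\alpha>0$, treating $h_b$ and $h_\tau$ as infinitesimal if they are not among them. Take $Y_\alpha=m_\alpha/t_\alpha$, and choose $g_a=\gamma_a$, so that these couplings do not run. Then $D=\ell/p$ and $\sum_\beta A_{\alpha\beta}Y_\beta t_\beta=t_\alpha$.

The quantities $\Delta_\alpha=\ln(\tilde Y_\alpha/Y_\alpha)$ of the rescaled theory obey

$$\Delta_\alpha'=\sum_\beta A_{\alpha\beta}Y_\beta\left(e^{\Delta_\beta}-1\right),\qquad \Delta_\alpha(0)=\ln\kappa .$$

Let $t_+$ and $t_-$ be the largest and smallest of the $t_\alpha$ retained. The right hand side increases with each $\Delta_\beta$, and $(e^{tw}-1)/t$ increases with $t$. Therefore $\Delta_\alpha\le t_\alpha w$, where

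$$w'=\frac{e^{t_+w}-1}{t_+},\qquad w(0)=\frac{\ln\kappa}{t_-} .$$

The solution is $1-e^{-t_+w}=(1-\kappa^{-t_+/t_-})e^s$. No pole occurs while this stays below one, and so $1-\kappa_*^{-t_+/t_-}\ge e^{-\ell}$. The left hand side is at most $\hat\sigma\epsilon$, which gives

$$\epsilon\ge\xi^{2p}/\hat\sigma\tag{16}$$

on these solutions. Since $\ell$ is arbitrary, $\xi$ can be made as small as desired, and the exponent is optimal.

**Table 1.** Optimal exponents. In the second and third rows $N_\alpha=6$, both constraints are saturated, and $1/p=6\,t^TA^{-1}t$.

| Couplings with $c_\alpha>0$ | $A$ | $c$ | $p$ | $\hat\sigma$ |
|---|---|---|---|---|
| $h_t$ | $6$ | $1$ | $6$ | $1$ |
| $h_t$ and $\lambda''_{323}$ | $A_{11}=A_{22}=6,\ A_{12}=2$ | $(1,2)$ | $16/(9-2\sqrt2)\simeq2.59$ | $\sqrt2$ |
| $h_t$ and $h_b$ | $A_{11}=A_{22}=6,\ A_{12}=1$ | $(1,3)$ | $35/(24-2\sqrt3)\simeq1.70$ | $\sqrt3$ |

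When $h_t$ acts alone, the first row reproduces the known relation $\epsilon=\xi^{12}$, which follows from the solution of Ref. 9. This is the case behind the observation of Ref. 5.

At the other extreme, couple $Q$ to $k$ distinct pairs $\bar Q_jS_j$, and $B^C$ to $k$ distinct pairs $\bar B_jS'_j$, where $S_j$ and $S_j'$ are singlets. Neglect all other couplings. Equation (14) gives

$$\frac1p=\frac{k}{k+7}+\frac{k}{k+4},$$

so $2p\to1$ as $k\to\infty$. The power of $\xi$ in Eq. (12) therefore cannot be raised uniformly over superpotentials and gauge terms.

## 4. Predictions in the Minimal Model

### *4.1 Arbitrary Values of tan β*

In the MSSM, unification keeps $Y_\tau$ comparable to $Y_b$, and this improves the last row of Table 1. I now impose $r(\ell)=1$. For the third generation,

$$\begin{aligned}(\ln Y_t)'&=6Y_t+Y_b-G_t,& G_t&=\tfrac{16}{3}a_3+3a_2+\tfrac{13}{15}a_1,\\ (\ln Y_b)'&=Y_t+6Y_b+Y_\tau-G_b,& G_b&=\tfrac{16}{3}a_3+3a_2+\tfrac{7}{15}a_1,\\ (\ln Y_\tau)'&=3Y_b+4Y_\tau-G_\tau,& G_\tau&=3a_2+\tfrac95a_1,\end{aligned}\tag{17}$$

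with $a_A'=b_Aa_A^2$ and $b=(33/5,\,1,\,-3)$. I assume $a_1,a_2\le a_3$ below $M_{GUT}$.

The blocks $Q,T^C,B^C,H_2,H_1$ have dimensions $6,3,3,2,2$. Give them in turn the weights

$$\tfrac16(1,2,0,3,0),\qquad \tfrac16(1,0,2,0,3),\qquad \tfrac17(2,2,2,3,3),$$

with $S=\{t\}$, $\{b\}$ and $\{t,b\}$ respectively. In each case $\hat\sigma=1$, and Eq. (10) yields

$$-\ln\epsilon\ge6I_t,\qquad -\ln\epsilon\ge6I_b,\qquad -\ln\epsilon\ge\tfrac72(I_t+I_b).\tag{18}$$

On the other hand $D=\int_0^\ell P$, with $P=Y_t+3(Y_b-Y_\tau)$. Let $r_{max}$ be the maximum of $r(s)$ on $[0,\ell]$, and put $c=\max\{1,\,3(1-r_{max}^{-2})\}$. Then

$$D\le(I_t+I_b)+(c-1)I_b\le-\Big(\frac27+\frac{c-1}{6}\Big)\ln\epsilon,$$

that is,

$$\boxed{\;\epsilon\le\xi^{\,84/(5+7c)}\;}\tag{19}$$

for every value of $\tan\beta$.

It remains to find $r_{max}$. Write $\Gamma=G_b-G_\tau>0$, so that $(\ln r^2(s))'=P-\Gamma$. Wherever $r(s)\ge1$ one has $P\ge0$. Integrating up to the next point where $r(s)=1$ gives $r_{max}\le r_0$.

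In fact $r(s)$ has no interior maximum above one. At such a point $x=Y_b-Y_\tau$ would be positive and $P=\Gamma$. Equation (17) then gives

$$P'=\tfrac{26}{15}P^2+\tfrac4{15}(4Y_t-3x)^2+Y_\tau(Y_t+21x)-G_tY_t-3G_bx\;\ge\;\Gamma\left(\tfrac{26}{15}\Gamma-G_t\right).\tag{20}$$

The ordering of the gauge couplings implies

$$\Gamma\ge4a_3,\qquad G_t\le\tfrac{46}{5}a_3,\qquad -\Gamma'\ge16a_3^2\ge3a_3\Gamma .$$

Hence $(\ln r^2(s))''=P'-\Gamma'\ge\frac{11}{15}a_3\Gamma>0$, which is impossible at a maximum. For $r\ge1$ one therefore has $r_{max}=r$, and Eq. (19) involves only low energy masses and gauge couplings.

Two extensions follow from the same argument.

- Singlets that respect matter parity, including right handed neutrinos, add nothing positive to $P$. Equation (19) continues to hold, with the $r_{max}$ of the extended model.
- For three generations with arbitrary Yukawa matrices, the block dimensions are $18,9,9,2,2$. Let $I_u$ and $I_d$ be the integrals of ${\rm Tr}\,h_uh_u^\dagger/16\pi^2$ and ${\rm Tr}\,h_dh_d^\dagger/16\pi^2$, so that $D\le I_u+cI_d$. The weights $\frac1{12}(1,0,2,0,9)$ and $\frac1{13}(2,2,2,9,9)$ give $-\ln\epsilon\ge4I_d$ and $-\ln\epsilon\ge\frac{13}{6}(I_u+I_d)$. Hence $\epsilon\le\xi^{104/(11+13c)}$.

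For illustration I take $M_{SUSY}=1$ TeV and $M_{GUT}=10^{16}$ GeV. Rounded values of the running parameters$^{15}$ at $M_{SUSY}$ are

$$\alpha_{1,2,3}^{-1}=57.5,\ 30.8,\ 11.3,\qquad h_\tau\cos\beta=0.0102,\qquad r=1.36 .$$

They give

$$r_0=\left[\frac{\alpha_3(0)}{\alpha_3(\ell)}\right]^{8/9}\left[\frac{\alpha_1(0)}{\alpha_1(\ell)}\right]^{10/99}\simeq1.91 .$$

Supersymmetric threshold corrections to the bottom mass can be large at large $\tan\beta$,$^{16}$ so Table 2 also shows other values of $r$.

**Table 2.** Upper bounds on $1-\sqrt{1-\epsilon}$, the relative difference between the unified and composite Yukawa couplings, for $r_0=1.91$.

| $r$ | 1.25 | 1.36 | 1.50 | 1.70 |
|---|---|---|---|---|
| $\xi$ | 0.654 | 0.712 | 0.785 | 0.890 |
| Top coupling alone | 0.3% | 0.9% | 2.8% | 13% |
| MSSM, any $\tan\beta$, Eq. (19) | 3.0% | 7.4% | 16% | 36% |
| Any superpotential, Eq. (12) | 41% | 46% | 54% | 67% |

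The composite model reproduces the same $m_b$ and $m_\tau$ if its angle is chosen as $\cos\beta_*=\sqrt{1-\epsilon}\,\cos\beta$. Thus the agreement between the two schemes survives at large $\tan\beta$, where the top mass by itself need not be close to its fixed point.$^{6}$

### *4.2 The Top Quark and Higgs Masses*

To compare the top masses at fixed $\tan\beta$, $m_b$ and $m_\tau$, rescale only $h_t$. The corresponding distance is $\epsilon_t=1-m_t^2/m_{t*}^2$. Here $m_{t*}$ is the triviality bound on the running top mass, which is the top condensate prediction whenever the pole is that of $h_t$.

Equation (10) with $S=\{t\}$ gives $\epsilon_t\le e^{-6I_t}$. For $r\ge1$, the result $Y_b\le r^2Y_\tau$ of Section 4.1 implies

$$I_t\ge D-3(r^2-1)I_\tau,\qquad (\ln Y_\tau)'\le qY_\tau-G_\tau,\qquad q=3r^2+4 .$$

Integrating the second inequality twice gives $e^{-qI_\tau}\ge1-qY_\tau(0)J$, where $J=\int_0^\ell ds\,\exp(-\int_0^sG_\tau)$. Whenever $qY_\tau(0)J<1$, therefore,

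$$0\le1-\frac{m_t^2}{m_{t*}^2}\le\xi^{12}\,\big[1-qY_\tau(0)J\big]^{-18(r^2-1)/q}.\tag{21}$$

Since $G_\tau$ increases with $s$, one has $J\le(1-e^{-\ell G_\tau(0)})/G_\tau(0)\simeq44.8$. For the inputs above, the bracket in Eq. (21) is at least $1-2.82\times10^{-4}/\cos^2\beta$.

**Table 3.** Upper bound on the relative difference between the top masses, for $r=1.36$.

| $\tan\beta$ | 10 | 30 | 40 | 50 |
|---|---|---|---|---|
| $1-m_t/m_{t*}$ | 0.9% | 1.4% | 2.2% | 6.2% |

For a heavy pseudoscalar, the lightest Higgs mass in the leading logarithmic approximation is$^{17}$

$$m_h^2=M_Z^2\cos^22\beta+\frac{3m_t^4}{4\pi^2v^2}\ln\frac{M_{SUSY}^2}{m_t^2},$$

with $v=174$ GeV. For $M_{SUSY}>2m_{t*}$ this increases with $m_t$, but no faster than $m_t^4$. In this approximation the two Higgs mass predictions obey

$$(1-\epsilon_t)\,m_{h*}\le m_h\le m_{h*}.\tag{22}$$

### *4.3 Two Loop Effects*

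Now let the unified theory evolve at two loops. Its pure gauge terms, evaluated with its own running gauge couplings, are included in the $g_i$ and hence in $r_0$. The composite model is still defined by Eq. (2), with these $g_i$, since a higher order truncation has no meaning near the pole.

Choose the basis $e_j$ to diagonalize the one loop $\gamma$. For $v$ in a given block, the general two loop anomalous dimension$^{12}$ multiplies each term of Eq. (2) by

$$\omega_{jk}=1-\gamma_j-\gamma_k+2\sum_Aa_A\left[C_A(j)+C_A(k)-C_A(v)\right].\tag{23}$$

Suppose that $0\le\omega_{jk}\le1+\theta$. Then $Z$ still decreases. Moreover, it obeys Eq. (2) with $=$ replaced by $\ge$, and with $y$ replaced by $\sqrt{1+\theta}\,y$.

This inequality is all that Sections 2 and 3.1 require. It adds a nonnegative term to each $V_i$, and $F_0$ is nonincreasing in the $\delta_i$ while $F$ is nondecreasing. Equations (10) and (12) therefore hold with $K$ replaced by $(1+\theta)K$, and with $\epsilon$ replaced by

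$$\epsilon_\theta=1-\frac{1+\theta}{\kappa_*}.$$

Here all couplings are rescaled, and $\kappa_*$ is the first positive value of $\kappa$ that gives a pole. If $\kappa_*\le1+\theta$ the bounds are trivially true.

In the MSSM, impose the perturbativity condition $h_\alpha^2/4\pi\le1$ of Ref. 5. Then $\gamma_j+\gamma_k<0.48$, so $\omega_{jk}>0$. The gauge term in Eq. (23) is at most $\frac{16}3a_3+\frac4{15}a_1$, so one may take $\theta=0.04$ for $M_{SUSY}\ge1$ TeV. The same equation gives

$$P=Y_t\left(1+\tfrac45a_1-5Y_t-2Y_b\right)+(Y_b-Y_\tau)\left(3+6a_2-13Y_b-7Y_\tau\right)+\tfrac45a_1Y_b .\tag{24}$$

Both brackets containing gauge couplings are positive in the perturbative range. Hence $P\ge0$ for $r(s)\ge1$, and $r_{max}\le r_0$ as before.

Since $2a_2+\frac45a_1<\theta$, one also has $P\le(1+\theta)(Y_t+cY_b)$. The factor $1+\theta$ cancels against the one in $K$, and Eq. (19) becomes

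$$\frac1{\kappa_*}\ge\frac{1-\xi^{\,84/(5+7c)}}{1+\theta}.\tag{25}$$

The exponent keeps its form, and the denominator costs 2% in the couplings. Equation (25) is one sided: it limits how far the unified couplings can lie below the composite ones. The equality $r_{max}=r$ has been proved only at one loop, so at two loops $c$ must be computed from the actual $r_{max}$, or conservatively from $r_0$.

These inequalities do not assert that unification is realized. With the measured top mass and intermediate $\tan\beta$, the couplings are far from any pole, and sizeable threshold corrections are known to be needed.$^{15}$ The bounds show that this alternative is general. Within the class of theories considered, either thresholds or new gauge interactions bring $\xi$ close to one, or the Yukawa sector lies within a calculable distance of a model that is composite at $M_{GUT}$.
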